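\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\HR}{\mathscr{H}}\newcommand{\COI}{\mathscr{D}}
\newcommand{\hh}{\mathfrak{h}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\VC}{V_{\rm C}}\newcommand{\VH}{V_{\rm H}}\newcommand{\VE}{V_{\rm E}}
\newcommand{\ess}{\sigma_{\rm ess}}\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathbf{1}}\newcommand{\SP}[2]{\langle #1,#2\rangle}
\newcommand{\jD}{\langle D\rangle}
\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
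\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{No-pair Hamiltonians in unbounded magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove the HVZ theorem for many-electron no-pair Hamiltonians in the Furry and intermediate pictures. The only assumption on the magnetic field is an exponential growth bound, and without a bound of this kind the Hamiltonian need not exist. The ionization threshold is the ground state energy of $N-1$ electrons plus the bottom of the positive essential spectrum of the magnetic Dirac operator. This removes the boundedness of the field from the HVZ theorem of Matte and Stockmeyer. We show that it cannot be removed from their theorem on exponential localization, however slowly the field grows. Instead, bound states decay in an Agmon metric of size $(1+|B|)^{-1/4}|dx|$, and the exponent $1/4$ is optimal. We also extend their theorem on infinitely many eigenvalues to fields growing like $|x|^p$, $p<4$.
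\end{abstract}

\section{Introduction}

A relativistic atom or molecule with $N$ electrons in a classical magnetic field $B=\curl A$ is commonly modeled by a no-pair Hamiltonian \cite{Su},
\[
H_N=\Lambda^{\otimes N}\Big(\sum_{j=1}^N(D_A+\VC)^{(j)}+\sum_{i<j}W_{ij}\Big)\Lambda^{\otimes N}.
\]
Here $D_A$ is the magnetic Dirac operator, $\VC$ the nuclear potential, $W\ge0$ the electron repulsion, and $\Lambda$ the positive spectral projection of $D_A+V$. The choice $V=\VC$ is the Furry picture. Adding a mean field to $\VC$ gives the intermediate pictures.

Matte and Stockmeyer \cite{MS} proved three theorems on this model. Let $\cE_N$ be the infimum of the spectrum of $H_N$. For bounded $B$ they showed that the spectrum below $\cE_{N-1}+1$ is discrete and that its eigenfunctions are exponentially localized. For fields of uniformly bounded local oscillation with $[1,\infty)\subset\ess(D_A)$ they showed that $[\cE_{N-1}+1,\infty)\subset\ess(H_N)$. For bounded fields admitting suitable quasimodes they found infinitely many eigenvalues.

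Unbounded fields pose a real difficulty. A strong field can confine a spinor to a tiny region at no cost in energy \cite{LY}, so the kinetic energy does not control $W$. Since $\Lambda$ is non-local, every spatial localization then produces error terms which grow with the field.

We examine which of the three theorems survive. The HVZ theorem does, with $1$ replaced by the correct threshold of the Dirac operator (Theorem~\ref{thm-HVZ}). Exponential localization does not: within the hypotheses of \cite{MS} on $V$ and $W$, it can fail for fields of arbitrarily slow growth (Theorem~\ref{thm-counter}). It is replaced by a decay estimate whose dependence on the field is optimal (Theorem~\ref{thm-loc}). That estimate yields infinitely many bound states in a large class of unbounded fields (Theorem~\ref{thm-ev}).

To our knowledge, \cite{MS} contains the strongest earlier results on these questions for $N\ge2$ in a magnetic field. In the free picture, $V=0$, the case $A=0$ is treated in \cite{MV,Mo1,Mo2}, and two electrons in a constant field in \cite{JA}. For one electron, where there is no interaction, \cite{MS2} allows arbitrary locally bounded $A$.

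Our lower bound on the essential spectrum adapts Lewin's proof of the HVZ theorem for repulsive Schr\"odinger systems \cite{Le}. We must additionally show that the limiting states lie in the Friedrichs form domain. The decay estimate follows Agmon's method \cite{Ag}, with weighted resolvent bounds as in \cite{MS}. The trial states for binding are of the kind used in \cite{MV,MS}, and the counterexamples are built from zero modes of Loss and Yau \cite{LY}.

\medskip\noindent{\it Outline.}
Section~\ref{sec-model} contains the model and the results, and Section~\ref{sec-proj} the estimates on $\Lambda$. Localization is proved in Section~\ref{sec-loc}, the HVZ theorem in Sections~\ref{sec-lower} and~\ref{sec-Weyl}, and the existence of eigenvalues in Section~\ref{sec-ev}. Section~\ref{sec-counter} gives the counterexamples.

\medskip\noindent{\it Notation.}
We write $\cB_R(z)$ for open balls, $\id_M$ for characteristic functions, and $\jD=(1+D^2)^{1/2}$. Scalar products are antilinear in the first entry. The value of $C$ may change from line to line. Statement numbers in \cite{MS} refer to the arXiv version.

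\section{The model and main results}\label{sec-model}

Let $\HR=L^2(\RR^3,\CC^4)$, $\COI=C_0^\infty(\RR^3,\CC^4)$, and $A\in L^\infty_{\rm loc}(\RR^3,\RR^3)$. Let $D_A=\alpha\cdot(-i\nabla+A)+\beta$ in Dirac's representation. The first two hypotheses are those of \cite{MS}.

\begin{hypothesis}\label{hyp-V}
$V=\VC+\VH+\VE$. The functions $\VC,\VH$ take hermitian matrix values and vanish at infinity, and $\VH$ is bounded. $\VC$ is locally bounded off a finite set $\cY$, and $\|\VC(x)\|\le\gamma/|x-y|$ near each $y\in\cY$, where $\gamma<1$. The operator $\VE$ is compact and self-adjoint. There are $m>0$ and an increasing function $c$ on $[0,m)$ such that, for real $F\in C^1$ with $|\nabla F|\le a<m$ and for $\chi\in C^1(\RR^3,[0,1])$,
\begin{gather*}
\|[e^F\VE e^{-F},\chi]\|\le c(a)\|\nabla\chi\|_\infty,\qquad
\|e^F\VE e^{-F}-\VE\|\le c(a)\|\nabla F\|_\infty,\\
\lim_{R\to\infty}\|\id_{\{|x|\ge R\}}e^F\VE e^{-F}\id_{\{|x|\ge R\}}\|=0 .
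\end{gather*}
\end{hypothesis}

\begin{hypothesis}\label{hyp-W}
$0\le W(x,y)=W(y,x)\le\tilde\gamma/|x-y|$ for some $\tilde\gamma>0$.
\end{hypothesis}

Let $D$ be the distinguished self-adjoint realization of $D_A+V$; see Lemma~\ref{le-known}. Fix $e_0\in(-1,1)\setminus\sigma(D)$ and put
\[
\Lambda=\id_{[e_0,\infty)}(D),\qquad \hh=\Lambda\HR,\qquad \triangle=\min\{m,1-|e_0|\}.
\]
We measure the local strength of the field by
\[
b(y)=1+\min\big\{\|A\|_{L^\infty(\cB_3(y))},\ \|B\|_{L^\infty(\cB_3(y))}^{1/2}\big\}.
\]
Here $B$ is the distributional curl, and the second entry may be infinite.

\begin{hypothesis}\label{hyp-b}
$b(y)\le Ce^{\tau|y|}$ for some $\tau<2\triangle$.
\end{hypothesis}

In \cite[Proposition~2.3]{MS} the Hamiltonian is defined under the stronger condition $|A(x)|\le Ce^{\tau|x|}$, $\tau<\triangle$. We call the field \emph{subexponential} if $b(y)\le C_\tau e^{\tau|y|}$ for all $\tau>0$. Hypotheses~\ref{hyp-V}--\ref{hyp-b} are in force through Section~\ref{sec-ev}, except in Proposition~\ref{prop-nodef}.

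Put $V'=\VH+\VE$ and $h=\Lambda(D-V')|_\hh$. Let $q$ be the sum of the quadratic forms of the operators $h^{(j)}$ and $W_{ij}$, $i<j$, on its maximal domain in $\hh^{\otimes N}$. This form is closed and semibounded; we write $\|\cdot\|_+$ for its form norm. Let $\cA_N$ be the antisymmetrizer and let $\cC_N=\cA_N(\Lambda\COI)^{\otimes N}$, with the algebraic tensor product. By Lemma~\ref{le-form}, $q$ is finite on $\cC_N$.

Let $\cQ_N$ be the closure of $\cC_N$ in $\|\cdot\|_+$, let $q_N=q|_{\cQ_N}$, and let $H_N$ be the associated operator in $\cA_N\hh^{\otimes N}$. It is the fermionic Friedrichs extension studied in \cite{MS}. We set $H_0=0$ on $\CC$ and
\[
\cE_N=\inf\sigma(H_N),\qquad S_A=\ess(D_A)\cap[1,\infty),\qquad \Sigma=\inf S_A\in[1,\infty].
\]

\begin{theorem}[HVZ]\label{thm-HVZ}
For every $N\ge1$,
\[
\sigma(H_{N-1})+S_A\ \subset\ \ess(H_N)\ \subset\ [\cE_{N-1}+\Sigma,\infty).
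\]
In particular, $\inf\ess(H_N)=\cE_{N-1}+\Sigma$, and $H_N$ has compact resolvent if and only if $S_A=\emptyset$. If $S_A$ is a half-line, then $\ess(H_N)=[\cE_{N-1}+\Sigma,\infty)$.
\end{theorem}

Thus the conclusions of \cite[Theorem~2.7]{MS} hold without the boundedness of $B$, without any bound on its oscillation, and without $A\in C^1$. Hypothesis~\ref{hyp-b} cannot be omitted, even for the Coulomb repulsion.

\begin{proposition}\label{prop-nodef}
For every $\theta>4$ there are $V$ satisfying Hypothesis~\ref{hyp-V}, a smooth $A$, and a choice of $e_0$, such that $|A(x)|\le Ce^{\theta\triangle|x|}$ and the form of $|x_1-x_2|^{-1}$ is not densely defined in $\cA_2\hh^{\otimes2}$.
\end{proposition}

Next, let $\kappa>0$ be the constant of Lemma~\ref{le-weight}, which depends only on $D$ and $e_0$. For a subexponential field define
\[
\hat b(x)=\sup_y b(y)e^{-\kappa|x-y|},\qquad
\varrho(x)=\inf\int \hat b^{-1/2}\,ds,
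\]
where the infimum runs over all rectifiable paths from $0$ to $x$.

\begin{theorem}[Localization]\label{thm-loc}
Let the field be subexponential, and let $\Psi$ be an eigenvector of $H_N$ with eigenvalue below $\cE_{N-1}+\Sigma$. Then there is $c>0$ such that $e^{c\varrho(x_j)}\Psi\in L^2$ for $j=1,\dots,N$.
\end{theorem}

If $B$ is bounded, then $\varrho(x)\ge c|x|$. Together with Theorem~\ref{thm-HVZ} this recovers \cite[Theorem~2.4]{MS}. More generally, call $\omega:[0,\infty)\to[1,\infty)$ a \emph{growth function} if it is non-decreasing and $\omega(2r)\le C\omega(r)$. If $|B(x)|\le C\omega(|x|)$, then $\hat b(x)\le C\omega(|x|)^{1/2}$, and hence
\begin{equation}\label{radial}
\varrho(x)\ge c\int_0^{|x|}\omega(r)^{-1/4}\,dr .
\end{equation}

\begin{theorem}[Failure of exponential localization]\label{thm-counter}
Let $\omega$ be any unbounded growth function and let $0<\theta<1/4$. There are $V,W$ satisfying Hypotheses~\ref{hyp-V} and~\ref{hyp-W}, and a smooth $A$ with $|A(x)|^2+|B(x)|\le C\omega(|x|)$, with the following property. $H_2$ has an eigenvector $\Psi$ with eigenvalue below $\cE_1+1$ such that
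\[
\|\id_{\{|x_1|\ge r\}}\Psi\|\ \ge\ C^{-1}r^{-C}\exp\Big(-C\int_0^r\omega(s)^{-\theta}\,ds\Big),\qquad r\ge2 .
\]
In particular, $e^{a|x_1|}\Psi\notin L^2$ for every $a>0$.
\end{theorem}

So the exponent $1/4$ in \eqref{radial} is optimal. If $|B|\le C(1+|x|)^p$ with $0<p<4$, bound states decay like $\exp(-c|x|^{1-p/4})$ in the $L^2$-sense, and the power $1-p/4$ cannot be raised. For $p>4$ they may decay only polynomially.

Binding needs a condition relating the attraction, the repulsion and the field.

\begin{hypothesis}\label{hyp-ev}
The field is subexponential and $\Sigma<\infty$. There are normalized $\psi_n\in\COI$, radii $R_n\to\infty$, and constants $\ve\in(0,1)$, $\nu\in[0,2)$, $K,\eta>0$, such that the following holds with $\Omega_n^s=\{x:\dist(x,\supp\psi_n)\le s\ve R_n\}$.
\begin{enumerate}
\item[(i)] $\supp\psi_n\subset\{R_n\le|x|\le KR_n\}$, and $b\le KR_n^\nu$ on $\Omega_n^1$.
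\item[(ii)] $\SP{\psi_n}{(D_A-\Sigma)\psi_n}\le o(1/R_n)$ and $\|(D_A-\Sigma)\psi_n\|^2=o(1/R_n)$.
\item[(iii)] $\VC(x)+(N-1)W(x,y)\le-\eta/R_n$ for $x\in\Omega_n^1$ and $|y|\le\ve R_n$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}[Existence of bound states]\label{thm-ev}
Under Hypothesis~\ref{hyp-ev}, $H_N$ has infinitely many eigenvalues below $\cE_{N-1}+\Sigma$.
\end{theorem}

Hypothesis~5 of \cite{MS} implies Hypothesis~\ref{hyp-ev} with $\Sigma=1$ and $\nu=0$. It requires bounded $B$ and $\|(D_A-1)\psi_n\|^2=O(R_n^{-2})$, and its spinors have no lower components, so that $\SP{\psi_n}{(D_A-1)\psi_n}=0$. For Coulomb potentials with total nuclear charge $Z$, condition~(iii) holds for small $\ve$ and large $n$ whenever $N<Z+1$.

\begin{example}
Let $\phi=(1+x_1^2+x_2^2)^{1+p/2}$, $p>0$, and $A=(-\partial_2\phi,\partial_1\phi,0)$, so that $|B|\asymp(1+x_1^2+x_2^2)^{p/2}$. On spinors $e^{-\phi}(0,u(x_3),0,v(x_3))^\top$, $D_A$ acts as a free one-dimensional Dirac operator. Hence $S_A=[1,\infty)$ and $\ess(H_N)=[\cE_{N-1}+1,\infty)$ for all $p$. For $p>1$ neither half of \cite[Theorem~2.7]{MS} gives this. If $p<4$, cutting off $e^{-\phi}(0,1,0,0)^\top$ smoothly to $\cB_n((0,0,2n))$ gives (i) and (ii) of Hypothesis~\ref{hyp-ev}. So atoms and positive ions have infinitely many bound states in these fields.
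\end{example}

Some questions remain open. The example in Theorem~\ref{thm-counter} has $\VE\ne0$ and an interaction which is not the Coulomb potential. We do not know whether exponential localization can fail in the pure Furry picture with Coulomb repulsion. If $S_A$ has gaps, we do not determine all of $\ess(H_N)$ above the threshold. The growth rates $2\triangle\le\tau\le4\triangle$ are also left undecided.

\section{Spectral projections of the Dirac operator}\label{sec-proj}

\subsection{Known properties}

Let $V^s$ be the product of $\VC$ with a smooth cut-off equal to $1$ near $\cY$ and supported close to $\cY$. Let $D^s$ be the distinguished realization of $D_0+V^s$. We quote the following from \cite[Lemmas~3.1, 3.2, A.1 and Corollary~3.7]{MS}. Part~(d) goes back to Nenciu and Kato \cite{Ne,Ka}.

\begin{lemma}\label{le-known}
Let $A\in L^\infty_{\rm loc}$ and assume Hypothesis~\ref{hyp-V}.
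\begin{enumerate}
\item[(a)] The compactly supported elements of $\dom D$ are exactly the compactly supported $\phi\in H^{1/2}$ with $(D_0+V^s)\phi\in L^2$. They form a core, on which $D$ acts as $D_A+V$. Each $\chi\in C_0^\infty$ preserves $\dom D$, and $[D,\chi]=-i\alpha\cdot\nabla\chi+[\VE,\chi]$.
\item[(b)] $\id_{\cB_R(0)}(D-i)^{-1}$ is compact, $\ess(D)=\ess(D_A)$, and $\sigma(D_A)\cap(-1,1)=\emptyset$.
\item[(c)] $e^F\Lambda e^{-F}$ is bounded if $F\ge0$ is smooth, $F(0)=0$, and $\|\nabla F\|_\infty<\triangle$.
\item[(d)] For $t\ge t_0\ge1$ and $R_0=(D_0-it)^{-1}$,
\[
(D^s-it)^{-1}=R_0-\overline{R_0|V^s|^{1/2}}\,M_t\,|V^s|^{1/2}R_0,\qquad \sup_{t\ge t_0}\|M_t\|<\infty .
\]
\end{enumerate}
\end{lemma}

By closure, the last sentence of (a) extends to bounded smooth $\chi$ with bounded gradient. By (b), $V'$ is relatively compact, so $\ess(h)=S_A$. By (c), $e^{a|x|}\Lambda\COI\subset\HR$ for $a<\triangle$.

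Moreover, $\Lambda\COI$ is a form core for $h$. Indeed, by Hardy's inequality a fixed $\chi\in C_0^\infty$ maps $H^1$ boundedly into $\dom D$. By interpolation it maps $H^{1/2}$ boundedly into $\dom|D|^{1/2}$. So the core in (a) can be approximated by $\COI$ in the norm of $\dom|D|^{1/2}$.

\subsection{Conjugation with weights}

Write $\Lambda_F=e^F\Lambda e^{-F}$.

\begin{lemma}\label{le-weight}
There are $\kappa\in(0,1)$ and $C$ such that, for bounded smooth real $F$ with $a=\|\nabla F\|_\infty\le2\kappa$,
\[
\|e^FDe^{-F}-D\|+\|\jD^{3/4}(\Lambda_F-\Lambda)\|\le Ca .
\]
Moreover, $\|\Lambda_F\|\le C$ for every real $F$ with Lipschitz constant at most $2\kappa$.
\end{lemma}

\begin{proof}
The operator $T=e^FDe^{-F}-D=i\alpha\cdot\nabla F+e^F\VE e^{-F}-\VE$ has norm at most $Ca$. Choose $\kappa<m/2$ so small that $\|T\|\le\frac12\dist(e_0,\sigma(D))$. With $z=e_0+it$, the principal value formula for the sign function gives
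\[
\Lambda_F-\Lambda=-\frac1{2\pi}\int_\RR(D-z)^{-1}\,T\,(D+T-z)^{-1}\,dt .
\]
After multiplication by $\jD^{3/4}$, the integrand has norm at most $Ca(1+|t|)^{-5/4}$. The last assertion follows by truncating and mollifying $F$ and using Fatou's lemma.
\end{proof}

\subsection{Estimates involving the interaction}

Put $w_y(x)=|x-y|^{-1/2}$ and $\id_y=\id_{\cB_2(y)}$. Let $\chi_y$ be the translate by $y$ of a fixed $\chi\in C_0^\infty(\cB_2(0),[0,1])$ equal to $1$ on $\cB_1(0)$.

\begin{lemma}\label{le-local}
For all $y\in\RR^3$ and $g\in\dom\jD^{3/4}$,
\[
\|w_yg\|\le C\|\jD^{3/4}g\|+Cb(y)^{1/2}\|\id_yg\| .
\]
\end{lemma}

\begin{proof}
Write $b=b(y)$. For $0\ne g\in\dom D$ and $u=\chi_yg$ we first show
\begin{equation}\label{local1}
\|w_yu\|^2\le C\|g\|\,(\|Dg\|+b\|g\|).
\end{equation}
Suppose $\dist(y,\cY)\ge3$. Then $u\in H^1$ and $\|\alpha\cdot(-i\nabla+A)u\|\le\|Dg\|+C\|g\|$. We claim that $\|\nabla|u|\|\le\|Dg\|+Cb\|g\|$. If the minimum in $b$ is attained by $A$, this follows from $\|\nabla u\|=\|\alpha\cdot\nabla u\|$. Otherwise it follows from the diamagnetic inequality and
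\[
\|(-i\nabla+A)u\|^2\le\|\alpha\cdot(-i\nabla+A)u\|^2+\SP{u}{|B|u}.
\]
Hardy's inequality gives $\|w_yu\|^2\le2\|u\|\|\nabla|u|\|$, and \eqref{local1} follows.

Suppose $\dist(y,\cY)<3$. Then $u\in\dom D^s$ and $\|D^su\|\le\|Dg\|+C\|g\|$. By Kato's inequality, $w_y^2\le C|D_0|$ and $|V^s|\le C|D_0|$. Hence Lemma~\ref{le-known}(d) yields $\|w_y(D^s-it)^{-1}\|\le Ct^{-1/2}$. Taking $t=t_0+\|Dg\|/\|g\|$ gives \eqref{local1}.

Now decompose $g\in\dom\jD^{3/4}$ into its spectral parts $g_0$, where $|D|\le b$, and $g_k$, where $2^{k-1}b<|D|\le2^kb$. By \eqref{local1},
\[
\|w_y\chi_yg_0\|\le Cb^{1/2}\|g\|,\qquad \|w_y\chi_yg_k\|\le C2^{-k/4}\|\jD^{3/4}g\|\quad(k\ge1).
\]
Sum these bounds and apply the result to $\chi_yg$ in place of $g$. By interpolation, $\chi_y$ is bounded on $\dom\jD^{3/4}$ uniformly in $y$. Since $w_y(1-\chi_y^2)\le1$, the lemma follows.
\end{proof}

\begin{lemma}\label{le-comm}
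Let the field be subexponential and let $0<\ve\le\kappa$. If $F$ is bounded, smooth and real, and $|\nabla F|\le\ve\hat b^{-1/2}$, then
\[
\sup_y\|w_y(\Lambda_F-\Lambda)\|\le C\ve .
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{le-weight} and~\ref{le-local} it suffices to prove $\|\id_y(\Lambda_F-\Lambda)\|\le C\ve b(y)^{-1/2}$. Adding a constant, we may assume $F(y)=0$. The definition of $\hat b$ then gives
\[
|F(x)|\le\ve b(y)^{-1/2}|x-y|e^{\kappa|x-y|/2}.
\]
So $\|e^GF\|_\infty\le C\ve b(y)^{-1/2}$ for $G(x)=-\kappa|x-y|$. Now
\[
\id_y(\Lambda_F-\Lambda)=\int_0^1\big\{\id_yF\Lambda_{sF}-(\id_ye^{-G})\,\Lambda_{sF+G}\,(e^GF)\big\}\,ds,
\]
and $\Lambda_{sF}$, $\Lambda_{sF+G}$ are uniformly bounded by Lemma~\ref{le-weight}.
\end{proof}

For $\Xi\in\hh^{\otimes N}$ and $f\in\hh$, let $\Xi_f\in\hh^{\otimes(N-1)}$ be the partial scalar product of $f$ with $\Xi$ in the last variable.

\begin{lemma}\label{le-form}
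\begin{enumerate}
\item[(a)] For $f\in\Lambda\COI$, the function $y\mapsto\|w_yf\|$ is bounded and vanishes at infinity. In particular, $q$ is finite on $\cC_N$.
\item[(b)] If $\Xi\in\cQ_N$, then $\Xi_f\in\cQ_{N-1}$ and $\|\Xi_f\|_+\le C\|f\|\|\Xi\|_+$.
\item[(c)] Let $\Phi\in\cC_{N-1}$ and $f\in\dom h$, or let $\Phi\in\cQ_{N-1}$ and $f\in\Lambda\COI$. Then $\Psi=\cA_N(\Phi\otimes f)\in\cQ_N$. For $\Xi\in\cQ_N$ and $\mu,\lambda\in\RR$,
\begin{multline}\label{split}
(q_N-\mu-\lambda)(\Xi,\Psi)=(q_{N-1}-\mu)(\Xi_f,\Phi)+\SP{\Xi}{\Phi\otimes(h-\lambda)f}\\
+\sum_{i<N}\SP{W_{iN}^{1/2}\Xi}{W_{iN}^{1/2}(\Phi\otimes f)} .
\end{multline}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The norm $\|w_y(1-\chi_y)f\|$ is at most $\|f\|$ and tends to zero by dominated convergence. Apply Lemma~\ref{le-local} to $\chi_yf$. The vector $D\chi_yf=\chi_yDf+[D,\chi_y]f$ is bounded and tends to zero, because $\chi_y,\nabla\chi_y\to0$ strongly. Furthermore, $b(y)^{1/2}\|\chi_yf\|\le Ce^{(\tau/2-a)|y|}$ with $\tau/2<a<\triangle$.

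(b) If $\Xi\in\cC_N$, then $\Xi_f\in\cC_{N-1}$. The bound holds since $W\ge0$ and $h$ is semibounded. Now take limits.

(c) In both cases (a) gives $\|W_{iN}^{1/2}(\Phi\otimes f)\|\le C\|\Phi\|\|f\|$, with $C$ depending only on the factor which lies in the core. Approximating the other factor in form norm shows $\Psi\in\cQ_N$. Finally, $q_N(\Xi,\Psi)=q(\Xi,\Phi\otimes f)$ by permutation symmetry, which gives \eqref{split}.
\end{proof}

\section{Localization}\label{sec-loc}

\begin{proof}[Proof of Theorem~\ref{thm-loc}]
Let $H_N\Psi=E\Psi$. Choose $\Sigma'<\Sigma$ with $3d:=\cE_{N-1}+\Sigma'-E>0$. We have $|\nabla\varrho|\le\hat b^{-1/2}\le1$ and $\hat b(x)\le e^{\kappa|x-x'|}\hat b(x')$. Let $F$ be a mollification over unit balls of $\ve e^{-\kappa/2}\min\{\varrho,M\}$, where $\ve\le\kappa$. Then $F$ satisfies the assumptions of Lemma~\ref{le-comm}, and $0\le F(x)\le|x|+1$. Unless stated otherwise, constants below do not depend on $M$ or $\ve$.

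\emph{One electron.} Let $f\in\dom h$ and $u=e^Ff$. Since $u=\Lambda_Fu$, Lemma~\ref{le-weight} gives $\|\jD^{3/4}(1-\Lambda)u\|\le C\ve\|u\|$. Therefore
\begin{align*}
\SP{e^{2F}f}{hf}&=\SP{u}{e^FDe^{-F}u}-\SP{u}{\Lambda_Fe^FV'e^{-F}u}\\
&=\SP{\Lambda u}{h\Lambda u}+O(\ve)\|u\|^2 .
\end{align*}
We have $h\ge\Sigma'-K$ with $K\ge0$ of finite rank. By compactness, $K\le d+C\id_{\cB_R(0)}$ for some $R$. Since $e^F\le e^{R+1}$ on $\cB_R(0)$,
\begin{equation}\label{loc1}
\operatorname{Re}\SP{e^{2F}f}{hf}\ge(\Sigma'-d-C\ve)\|e^Ff\|^2-C\|f\|^2 .
\end{equation}

\emph{The interaction.} Let $F$ and $G=\Lambda e^{2F}\Lambda$ act on $x_N$. For $\Xi\in\cC_N$ put $\phi=e^F\Xi$. Then $\Lambda_F\phi=\phi$, and so
\begin{equation}\label{loc2}
e^{-F}G\Xi=\Lambda_{-F}\phi=\phi+Y\phi,\qquad Y=\Lambda_{-F}-\Lambda_F .
\end{equation}
Lemma~\ref{le-comm}, with $y=x_i$ as a parameter, gives $\|W_{iN}^{1/2}Y\phi\|\le C\ve\|\phi\|$. Completing the square,
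\begin{align}
\operatorname{Re}\SP{W_{iN}^{1/2}G\Xi}{W_{iN}^{1/2}\Xi}
&=\|W_{iN}^{1/2}\phi\|^2+\operatorname{Re}\SP{W_{iN}^{1/2}Y\phi}{W_{iN}^{1/2}\phi}\notag\\
&\ge-C\ve^2\|\phi\|^2 .\label{loc3}
\end{align}
The remaining part of $q$ involves only the first $N-1$ variables and contributes at least $\cE_{N-1}\|\phi\|^2$. Fix $\ve$ small enough. Then \eqref{loc1} and \eqref{loc3} give
\begin{equation}\label{loc4}
\operatorname{Re}(q-E)(G\Xi,\Xi)\ge d\|e^F\Xi\|^2-C\|\Xi\|^2 .
\end{equation}

\emph{Passage to $\Psi$.} The operator $G$ is bounded on $\hh$ and on $\dom h$, hence on the form domain of $h$. Together with \eqref{loc2} this shows $\|G\Xi\|_+\le C_M\|\Xi\|_+$. By Lemma~\ref{le-form}(c), $\hat G=N^{-1}\sum_jG^{(j)}$ maps $\cC_N$ into $\cQ_N$. So it is a bounded operator on $\cQ_N$.

By antisymmetry, the left side of \eqref{loc4} equals $\operatorname{Re}(q_N-E)(\hat G\Xi,\Xi)$. This tends to zero as $\Xi\to\Psi$ in $\cQ_N$. Hence $d\|e^F\Psi\|^2\le C\|\Psi\|^2$. Let $M\to\infty$ and use antisymmetry.
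\end{proof}

\section{The lower bound on the essential spectrum}\label{sec-lower}

The following argument uses no spatial localization, so that no commutator with $W$ arises.

\begin{proposition}\label{prop-lower}
If $\lambda\in\ess(H_N)$, then $\lambda\ge\min_{0\le k<N}\{\cE_k+(N-k)\Sigma\}$.
\end{proposition}

\begin{proof}
Let $t$ be a closed non-negative form, set equal to $+\infty$ off its domain. It is an increasing limit of bounded forms, so $t(u)=\sum_l|\SP{g_l}{u}|^2$ for suitable vectors $g_l$. For trace class $\gamma\ge0$ put $t[\gamma]=\sum_l\SP{g_l}{\gamma g_l}$. This is additive and monotone in $\gamma$, and $t[\sum_i|u_i\rangle\langle u_i|]=\sum_it(u_i)$. By Fatou's lemma it is lower semicontinuous under weak operator convergence.

Choose normalized $\Psi_n\in\cC_N$ with $\Psi_n\rightharpoonup0$ and $q_N(\Psi_n)\to\lambda$. Along a subsequence, the reduced density matrices
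\[
\gamma_n^{(p)}=\tbinom Np\tr_{p+1,\dots,N}|\Psi_n\rangle\langle\Psi_n|,\qquad 0\le p\le N,
\]
converge weakly to trace class operators $\gamma^{(p)}$. Here $\gamma^{(0)}=1$ and $\gamma^{(N)}=0$. Following \cite{Le}, define operators on $\cA_k\hh^{\otimes k}$ by
\begin{equation}\label{Gk}
G_k=\sum_{p=k}^N(-1)^{p-k}\tbinom pk\tr_{k+1,\dots,p}\gamma^{(p)} .
\end{equation}
They are non-negative. To see this, let $P$ be a finite rank projection in $\hh$ and let $\Pi=P^{\otimes k}\otimes(1-P)^{\otimes(N-k)}$. Expanding $1-P$, we find that the non-negative operator $\binom Nk\tr_{k+1,\dots,N}|\Pi\Psi_n\rangle\langle\Pi\Psi_n|$ equals the right side of \eqref{Gk} with $\gamma^{(p)}$ replaced by $P^{\otimes p}\gamma_n^{(p)}P^{\otimes p}$. Now let $n\to\infty$ and then $P\uparrow1$.

Binomial inversion of \eqref{Gk} gives
\begin{equation}\label{inv}
\gamma^{(p)}=\sum_{k=p}^N\tbinom kp\tr_{p+1,\dots,k}G_k .
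\end{equation}
In particular, $\sum_k\tr G_k=1$, $G_N=0$, and $G_k\le\gamma^{(k)}$.

We next check that $G_k$ lives in the Friedrichs form domain. Let $t_k=q_k+C\ge0$, with domain $\cQ_k$. Each $\gamma_n^{(k)}$ is a finite sum of terms $|u\rangle\langle u|$ with $u\in\cC_k$. Since $W\ge0$, we get $t_k[\gamma_n^{(k)}]\le C\|\Psi_n\|_+^2$. Thus $t_k[G_k]\le t_k[\gamma^{(k)}]<\infty$. So $G_k=\sum_i|u_{ki}\rangle\langle u_{ki}|$ with $u_{ki}\in\cQ_k$.

For $\Sigma'<\Sigma$ write the form of $h-\Sigma'$ as $t-K$, with $t\ge0$ and $K$ of finite rank. Then
\[
q_N(\Psi_n)-N\Sigma'=t[\gamma_n^{(1)}]-\tr K\gamma_n^{(1)}+W[\gamma_n^{(2)}],
\]
where the last term is absent if $N=1$. By lower semicontinuity and \eqref{inv},
\[
\lambda-N\Sigma'\ge\sum_{k,i}(q_k-k\Sigma')(u_{ki})\ge\sum_{k<N}(\cE_k-k\Sigma')\tr G_k .
\]
Since the traces sum to one, $\lambda\ge\min_{k<N}\{\cE_k+(N-k)\Sigma'\}$. Let $\Sigma'\uparrow\Sigma$.
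\end{proof}

\section{Weyl sequences}\label{sec-Weyl}

\begin{proof}[Proof of Theorem~\ref{thm-HVZ}]
Let $\mu\in\sigma(H_{N-1})$, $\lambda\in S_A$ and $\ve>0$. Approximating an approximate eigenvector in form norm, we find a normalized $\Phi\in\cC_{N-1}$ with
\[
|(q_{N-1}-\mu)(\Theta,\Phi)|\le\ve\|\Theta\|_+,\qquad\Theta\in\cQ_{N-1}.
\]
Choose orthonormal $f_n\in\dom h$ with $(h-\lambda)f_n\to0$. By Lemma~\ref{le-known}(b), $f_n\to0$ in $L^2_{\rm loc}$. The vectors $\Psi_n=\cA_N(\Phi\otimes f_n)\in\cQ_N$ tend weakly to zero. Also $\|\Psi_n\|^2\to1/N$, because $\Phi_{f_n}\to0$ if $N\ge2$.

By Lemma~\ref{le-form}(a), the function $U(y)=\|w_y(x_1)\Phi\|^2$ is bounded and vanishes at infinity. Hence
\[
\|W_{iN}^{1/2}(\Phi\otimes f_n)\|^2\le\tilde\gamma\int U|f_n|^2\longrightarrow0 .
\]
No information on the local structure of $f_n$ is needed here. From \eqref{split} and Lemma~\ref{le-form}(b) we obtain
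\[
|(q_N-\mu-\lambda)(\Xi,\Psi_n)|\le(C\ve+o(1))\|\Xi\|_+,\qquad\Xi\in\cQ_N,
\]
with $C$ independent of $\ve$. Thus $\limsup_n\|T\Psi_n\|\le C\ve$, where $T=(H_N+c)^{-1/2}(H_N-\mu-\lambda)$ and $c$ is large and fixed. If $\mu+\lambda$ were not in $\ess(H_N)$, then $|T|$ would be bounded below by a positive constant on the orthogonal complement of a finite-dimensional kernel. This is impossible for small $\ve$, so the first inclusion holds.

It implies $\cE_{k+1}\le\cE_k+\Sigma$ for all $k$. Hence the minimum in Proposition~\ref{prop-lower} equals $\cE_{N-1}+\Sigma$, which proves the second inclusion.
\end{proof}

\section{Existence of eigenvalues}\label{sec-ev}

We assume Hypothesis~\ref{hyp-ev} and set
\[
f_n=\Lambda\psi_n,\qquad\chi_n=\id_{\Omega_n^{1/4}},\qquad\bar\chi_n=1-\chi_n .
\]
A quantity is called \emph{negligible} if it is $O(R_n^{-k})$ for every $k$.

\begin{lemma}\label{le-trial}
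\begin{enumerate}
\item[(a)] $\sup_y\|w_yf_n\|^2\le CR_n^\nu$. Both $\|\bar\chi_nf_n\|$ and $\sup_y\|w_y\bar\chi_nf_n\|$ are negligible.
\item[(b)] If $\Theta$ is an eigenvector of some $H_k$ with eigenvalue below $\cE_{k-1}+\Sigma$, then $\|\id_{\Omega_n^{1/2}}(x_j)\Theta\|$ is negligible.
\item[(c)] $\|\chi_nf_n\|\to1$, the vectors $hf_n$ are bounded, and
\[
\SP{f_n}{(h-\Sigma)f_n}\le\SP{f_n}{\chi_n\VC f_n}+o(1/R_n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in\Omega_n^{3/4}$ and $y\notin\Omega_n^1$, then $|y|\le C|x-y|$. As the field is subexponential, $b(y)e^{-\kappa|x-y|}\le C$ for such pairs. So (i) gives $\hat b\le CR_n^\nu$ on $\Omega_n^{3/4}$. Every path from $0$ to $\Omega_n^{1/2}$ crosses $\Omega_n^{3/4}\setminus\Omega_n^{1/2}$. Hence $\varrho\ge cR_n^{1-\nu/2}$ on $\Omega_n^{1/2}$, and Theorem~\ref{thm-loc} gives (b).

By (ii) and the decay of $V$ we have $(D-\Sigma)\psi_n\to0$. So $Df_n$ and $hf_n$ are bounded, and $g_n=\psi_n-f_n\to0$. Lemma~\ref{le-weight} gives $\|\id_yf_n\|\le Ce^{-\kappa\dist(y,\supp\psi_n)}$. Therefore
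\[
b(y)\|\id_yf_n\|^2\le C\sup_{\supp\psi_n}\hat b\le CR_n^\nu ,
\]
and Lemma~\ref{le-local} yields the first claim in (a).

There are smooth bounded $F_n\ge0$ which vanish on $\supp\psi_n$, equal $cR_n^{1-\nu/2}$ outside $\Omega_n^{1/4}$, and satisfy $|\nabla F_n|\le\kappa\hat b^{-1/2}$. We have $e^{F_n}f_n=f_n+(\Lambda_{F_n}-\Lambda)\psi_n$. By Lemmas~\ref{le-weight} and~\ref{le-comm}, $\|e^{F_n}f_n\|\le C$ and $\|w_ye^{F_n}f_n\|\le CR_n^{\nu/2}$. This proves the rest of (a), and also $\|\chi_nf_n\|\to1$.

Let $V''=V-V^s$. This operator is bounded, $\|V''\chi_n\|\to0$, and $(D-V'')\psi_n=D_A\psi_n$ for large $n$. Expanding $f_n=\psi_n-g_n$,
\begin{multline*}
\SP{f_n}{(D-V''-\Sigma)f_n}=\SP{\psi_n}{(D_A-\Sigma)\psi_n}-2\operatorname{Re}\SP{g_n}{(D_A-\Sigma)\psi_n}\\
+\SP{g_n}{(D-\Sigma)g_n}-\SP{g_n}{V''g_n}.
\end{multline*}
The third term is at most $-(1-e_0)\|g_n\|^2$, because $\Lambda g_n=0$. The fourth is $o(1)\|g_n\|^2$ up to a negligible error, because $\bar\chi_ng_n=-\bar\chi_nf_n$. By Young's inequality and (ii), the sum is at most $o(1/R_n)$. It remains to add $\SP{f_n}{(\VC-V^s)f_n}$, which equals $\SP{f_n}{\chi_n\VC f_n}$ up to a negligible error.
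\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ev}]
Hypothesis~\ref{hyp-ev} for $N$ implies the same for $N-1$. By induction we may therefore pick a normalized ground state $\Phi$ of $H_{N-1}$, to which Lemma~\ref{le-trial}(b) applies. For $N=1$ take $\Phi=1$. Let $E_*=\cE_{N-1}+\Sigma$, $Z_n=\Phi\otimes f_n$, and
\[
\Psi_n=\cA_NZ_n=\frac1N\Big(Z_n-\sum_{j<N}\pi_jZ_n\Big),
\]
where $\pi_j$ exchanges the electrons $j$ and $N$. Apply \eqref{split} with $\Xi=\Psi_n$, $\mu=\cE_{N-1}$ and $\lambda=\Sigma$. Its first term vanishes.

The terms containing some $\pi_jZ_n$ are negligible. Indeed, $x_j$ is the variable of $f_n$ in the left entry and a variable of $\Phi$ in the right entry. Insert $1=\bar\chi_n(x_j)+\chi_n(x_j)$, placing $\bar\chi_n$ on the left and $\chi_n$ on the right. For the one-body term, use that $\|\bar\chi_nf_n\|$ and $\|\chi_n(x_j)\Phi\|$ are negligible. For the interaction terms, Lemma~\ref{le-trial} and $q_{N-1}(\Phi)<\infty$ show that
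\[
\|W_{iN}^{1/2}\bar\chi_n(x_j)\pi_jZ_n\|\quad\text{and}\quad\|W_{iN}^{1/2}\chi_n(x_j)Z_n\|
\]
are negligible, while $\|W_{iN}^{1/2}\pi_jZ_n\|$ and $\|W_{iN}^{1/2}Z_n\|$ are $O(R_n^{\nu/2})$.

Let $\rho$ be the one-particle probability density of $\Phi$. Up to a negligible error,
\[
N(q_N-E_*)(\Psi_n)=\SP{f_n}{(h-\Sigma)f_n}+(N-1)\iint W(x,y)|f_n(x)|^2\rho(y)\,dx\,dy .
\]
The regions $x\notin\Omega_n^{1/4}$ and $y\in\Omega_n^{1/2}$ contribute negligibly to the integral. On the complement, $W\le C/R_n$, so the part with $|y|>\ve R_n$ contributes $o(1/R_n)$. By (iii), the part with $|y|\le\ve R_n$, including the factor $N-1$, is at most
\[
-\SP{f_n}{\chi_n\VC f_n}-\eta\|\chi_nf_n\|^2/R_n .
\]
Lemma~\ref{le-trial}(c) now gives
\begin{equation}\label{neg}
N(q_N-E_*)(\Psi_n)\le-(\eta+o(1))/R_n .
\end{equation}
By Theorem~\ref{thm-HVZ} the spectrum below $E_*$ is discrete. Suppose its spectral subspace had a finite orthonormal basis of eigenvectors $\Theta_l$. Then $(q_N-E_*)(\Psi_n)\ge-C\sum_l|\SP{\Theta_l}{Z_n}|^2$. The right side is negligible by Lemma~\ref{le-trial}(a),(b), contradicting \eqref{neg}.
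\end{proof}

\section{Counterexamples}\label{sec-counter}

The idea is to place small magnetic traps along a line. The projection $\Lambda$ will turn the large repulsion in these traps into a large hopping amplitude for a pair of electrons.

\subsection{Magnetic traps}

\begin{lemma}\label{le-trap}
Fix $\ve\in(0,1/4)$. For $0<\rho<1$ there are a vector potential $A_\rho$ and a normalized two-spinor $u_\rho$, both smooth and compactly supported in $\cB_\rho(0)$, such that, with $L=\sigma\cdot(-i\nabla+A_\rho)$,
\[
|A_\rho|^2+|\curl A_\rho|\le C\rho^{-2-2\ve},\qquad\|Lu_\rho\|+\|L^2u_\rho\|\le C\rho .
\]
\end{lemma}

\begin{proof}
We use the Loss--Yau modes
\[
u=(1+|x|^2)^{-j-3/2}(1+i\sigma\cdot x)P,\qquad P=\big((x_1+ix_2)^j,0\big)^\top .
\]
From $\sigma\cdot\nabla P=0$ and $\sigma\cdot\nabla(\sigma\cdot x\,P)=(2j+3)P$ we get $-i\sigma\cdot\nabla u=(2j+3)(1+|x|^2)^{-1}u$. Let $n(x)$ be the spin direction of the unit spinor $(1+|x|^2)^{-1/2}(1+i\sigma\cdot x)(1,0)^\top$. Then $\sigma\cdot n\,u=u$. So $u$ is a zero mode for $A_*=-(2j+3)(1+|x|^2)^{-1}n$, which is smooth and bounded with bounded derivatives.

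Put $\ell=\rho^{1+\ve}$. Cut off $\ell^{-1}A_*(x/\ell)$ smoothly between the radii $\rho/2$ and $\rho$. Cut off $\ell^{-3/2}u(x/\ell)$ between $\rho/4$ and $\rho/2$, and normalize. The bounds on $A_\rho$ are then clear. Since $u$ and $\nabla u$ are $O(|x|^{-j-2})$, both norms in question are at most $C\ell^{-2}(\ell/\rho)^j$. Take $j\ge2+3/\ve$.
\end{proof}

Given radii $\rho_k\le1/30$, $k\ge0$, consider the disjoint balls
\[
\cB_k^i=\cB_{\rho_k}\big((k,3i\rho_k,0)\big),\qquad i=0,1,2,3 .
\]
Let $A$ be the translate of $A_{\rho_k}$ in each $\cB_k^i$, and zero elsewhere. Let $a_k$ be the translate of $(u_{\rho_k},0)$ to $\cB_k^0$, and $v_k^i$ the translate of $(0,u_{\rho_k})$ to $\cB_k^i$. In the graph norm of $D_A$,
\begin{equation}\label{modes}
(D_A-1)a_k=O(\rho_k),\qquad(D_A+1)v_k^i=O(\rho_k).
\end{equation}

We prescribe the action of $D$ on a subspace as follows. Let $\Pi$ be a finite rank projection onto a subspace of $\COI$, and let $\Gamma=\Pi\Gamma\Pi$ be self-adjoint. With $X=\Gamma-D_A\Pi$, the operator $\Pi X$ is self-adjoint, and hence so is
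\begin{equation}\label{device}
V_\Gamma=X+X^*-\Pi X .\qquad\text{It satisfies}\quad(D_A+V_\Gamma)\Pi=\Gamma,\quad\|V_\Gamma\|\le3\|X\| .
\end{equation}

\subsection{Proof of Theorem~\ref{thm-counter}}

Choose $\ve$ with $(1-4\ve)/(4+4\ve)\ge\theta$ and put
\[
\rho_k=\rho_*\,\omega(k)^{-1/(2+2\ve)},\qquad\delta_k=\rho_k^\ve .
\]
The number $\rho_*$ will be fixed small enough; the $O$-symbols in Steps~1 and~2 are uniform in $\rho_*$ and $k$. Neighboring radii are comparable, and $|A|^2+|B|\le C\omega(|x|)$. Let $\VC=-1/2$ on $\cB_0^0\cup\cB_1^0$ and $\VC=0$ elsewhere. Put $\VH=-\VC$ and $D'=D_A+\VC$.

\emph{Step 1: the projection.} Put $v_k^\pm=(v_k^2\pm v_k^3)/\sqrt2$ and define orthonormal vectors
\[
p_k=c_ka_k+\delta_kv_k^0+\delta_kv_k^1+\delta_{k-1}v_{k-1}^++\delta_{k+1}v_{k+1}^- ,
\]
where $c_k>0$ is fixed by normalization. Terms with index $-1$ are omitted throughout.

Let $\cK_k\subset\HR$ be the sum of three subspaces:
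\begin{itemize}
\item the functions supported in $\cB_k^0\cup\cB_k^1$;
\item the functions on $\cB_{k-1}^2\cup\cB_{k-1}^3$ whose two parts are translates of each other;
\item the functions on $\cB_{k+1}^2\cup\cB_{k+1}^3$ whose two parts are translates up to a factor $-1$.
\end{itemize}
The spaces $\cK_k$ are mutually orthogonal. Both $D_A$ and $D'$ preserve $\cK_k\cap\COI$. Let $\Pi_k$ project onto
\[
\mathfrak m_k=\operatorname{span}\{p_k,\ D'p_k,\ v_k^1,\ v_{k-1}^+,\ v_{k+1}^-\}\subset\cK_k\cap\COI,
\]
and put $\Gamma_k=2|p_k\rangle\langle p_k|-\Pi_k$.

Let $s_0=s_1=1/2$ and $s_k=1$ for $k\ge2$. By \eqref{modes}, $D'p_k-s_kp_k$ equals $-2\delta_kv_k^0$, plus a combination of the last three generators of $\mathfrak m_k$, plus an error $O(\rho_k)$ in graph norm. Since $\rho_k/\delta_k\le\delta_k$, the space $\mathfrak m_k$ has a basis within $O(\delta_k)$, in graph norm, of the orthonormal system $a_k,v_k^0,v_k^1,v_{k-1}^+,v_{k+1}^-$. Up to $O(\delta_k)$, both $D_A$ and $\Gamma_k$ act on this basis as $\operatorname{diag}(1,-1,-1,-1,-1)$. Thus $\|V_{\Gamma_k}\|=O(\delta_k)$ by \eqref{device}.

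Define $\VE=\sum_kV_{\Gamma_k}$. Its $k$-th block has finite rank and acts in $\cK_k$, whose elements are supported in a fixed set of diameter at most $3$. So $\VE$ is compact and $\|\VE\|=O(\delta_0)$. Blocks with the same $k$ modulo $3$ have disjoint supports. The estimates of Hypothesis~\ref{hyp-V} can therefore be checked block by block, and they hold for every $m$.

Now $D=D_A+\VE$, and we take $e_0=0$. Since $D\Pi_k=\Gamma_k$, the projection $\Lambda$ acts on $\mathfrak m_k$ as $|p_k\rangle\langle p_k|$. Consequently
\begin{gather}
hp_k=\Lambda D'p_k=\lambda_kp_k,\qquad\lambda_k=s_k+O(\delta_k),\notag\\
\Lambda v_k^1=\delta_kp_k,\qquad\Lambda v_k^2=2^{-1/2}\delta_k(p_{k+1}+p_{k-1})\quad(k\ge1).\label{Lv}
\end{gather}
Also $D\ge1-\|\VE\|$ on $\hh$, so that $\cE_1\ge\frac12-2\|\VE\|$.

\emph{Step 2: reduction to a Jacobi matrix.} For $k\ge1$ let $W=g_k$ on $(\cB_k^1\times\cB_k^2)\cup(\cB_k^2\times\cB_k^1)$, and let $W=0$ elsewhere. We choose $g_k=1/\rho_k$ for $k\ge2$ and $g_1=\delta_1^{-4}/5\le1/\rho_1$. Then Hypothesis~\ref{hyp-W} holds with $\tilde\gamma=5$.

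Write $f\wedge g=(f\otimes g-g\otimes f)/\sqrt2$. The vectors $Y_k=p_k\wedge p_{k+1}$, $k\ge0$, are orthonormal and belong to $\cC_2$. For $i=1,2$ we have $\id_{\cB_k^i}p_l=\SP{v_k^i}{p_l}v_k^i$. Hence $W$ acts on each $Y_l$ as $\sum_kg_k|v_k^1\wedge v_k^2\rangle\langle v_k^1\wedge v_k^2|$. By \eqref{Lv},
\[
\Lambda v_k^1\wedge\Lambda v_k^2=2^{-1/2}\delta_k^2\,(Y_k-Y_{k-1}).
\]
So finite sums $\sum\xi_kY_k$ lie in $\dom H_2$, and $H_2$ acts on them as the Jacobi matrix $J$ with quadratic form
\[
\SP{\xi}{J\xi}=\sum_{k\ge0}d_k|\xi_k|^2+\sum_{k\ge1}S_k|\xi_k-\xi_{k-1}|^2 .
\]
Here $d_k=\lambda_k+\lambda_{k+1}$ and $S_k=g_k\delta_k^4/2$. Thus $S_1=1/10$, and $S_k=\rho_k^{4\ve-1}/2$ for $k\ge2$.

We have $d_0=1+O(\delta_0)$ and $d_k\ge3/2-O(\delta_0)$ for $k\ge1$. Up to a rank one operator, the Friedrichs extension of $J$ is therefore bounded below by $3/2-O(\delta_0)$. Its spectrum begins at some $E\le d_0+1/10$. For small $\rho_*$ it follows that $E$ is an eigenvalue and that $0<E<\cE_1+1$.

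Passing to absolute values does not increase the form, so there is an eigenvector $\xi\ge0$. With $S_0=0$ it satisfies
\begin{equation}\label{rec}
(d_k-E)\xi_k+S_k(\xi_k-\xi_{k-1})+S_{k+1}(\xi_k-\xi_{k+1})=0,\qquad k\ge0 .
\end{equation}
This forces $\xi_k>0$ for all $k$.

The vector $\Psi=\sum\xi_kY_k$ is a limit of finite sums in form norm, so $\Psi\in\cQ_2$. For $\Xi\in\cC_2$, the coefficients $\zeta_k=\SP{Y_k}{\Xi}$ decay exponentially, while $S_k$ grows at most polynomially. Hence
\[
q_2(\Xi,\Psi)=\SP{J\zeta}{\xi}=\SP{\zeta}{J\xi}=E\SP{\Xi}{\Psi},
\]
and so $H_2\Psi=E\Psi$.

\emph{Step 3: the lower bound.} For $k\ge2$ let $l=\lceil\min\{k,S_k^{1/2}\}\rceil$. Define a finite sequence by $\tilde\xi_j=\xi_j$ for $j\le k$ and $\tilde\xi_j=\xi_k(1-(j-k)/l)_+$ for $j>k$. Multiplying \eqref{rec} at $j$ by $\xi_j$ and summing over $j\le k$ shows that the terms with index $j\le k$ in $\SP{\tilde\xi}{(J-E)\tilde\xi}$ add up to $-S_{k+1}\xi_k(\xi_k-\xi_{k+1})$. Since $d_j-E\le3$,
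\[
0\le\SP{\tilde\xi}{(J-E)\tilde\xi}\le-S_{k+1}\xi_k(\xi_k-\xi_{k+1})+\xi_k^2\big(S_{2k}/l+3l\big).
\]
Using $S_{2k}\le CS_k\le CS_{k+1}$ and the choice of $\ve$, we obtain
\[
1-\xi_{k+1}/\xi_k\le C\big(k^{-1}+S_k^{-1/2}\big)\le C\big(k^{-1}+\omega(k)^{-\theta}\big).
\]
The right side tends to zero and all $\xi_k$ are positive. Iteration gives
\[
\xi_k\ge C^{-1}k^{-C}\exp\Big(-C\int_0^k\omega(s)^{-\theta}\,ds\Big).
\]
Finally, $Y_k$ is supported in $\{|x_1|\ge k-2\}$, so $\|\id_{\{|x_1|\ge k-2\}}\Psi\|\ge\xi_k$. \qed

\subsection{Proof of Proposition~\ref{prop-nodef}}

Choose $\ve$ with $4+4\ve<\theta$ and use the traps with $\rho_k=e^{-4k}/30$. Then $|A(x)|\le Ce^{(4+4\ve)|x|}$. Let $\VC=\VH=0$. Let $\Pi$ project onto the closed span of $a_0$, $a_1$ and all $v_k^1,v_k^2$. Applying \eqref{device} to each of these vectors separately and using \eqref{modes}, we obtain a compact operator $\VE^0$ with $(D_A+\VE^0)\Pi=\beta\Pi$. It consists of blocks of norm $O(\rho_k)$ acting in single balls.

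Let $P_0$ project onto the span of $a_0,a_1$. Let $P$ project onto the span of the orthonormal vectors
\[
p=c\Big(a_0+\sum_ke^{-k}v_k^1\Big),\qquad p'=c\Big(a_1+\sum_ke^{-k}v_k^2\Big).
\]
Since $e^{a|x|}p,\,e^{a|x|}p'\in\HR$ for $a<1$, the operator $\VE=\VE^0+2(P-P_0)$ satisfies Hypothesis~\ref{hyp-V} with $m=1$. The spectrum of $D$ in $(-1,1)$ is discrete, so we can choose $e_0$ with $\theta\triangle\ge4+4\ve$.

Now $D\Pi=2P-\Pi$. Hence $\Lambda v_k^1=ce^{-k}p$ and $\Lambda v_k^2=ce^{-k}p'$. For $\Psi\in\cA_2\hh^{\otimes2}$, restricting the integral to the sets $\cB_k^1\times\cB_k^2$ gives
\[
\iint\frac{|\Psi|^2}{|x_1-x_2|}\ge\sum_k\frac{|\SP{v_k^1\otimes v_k^2}{\Psi}|^2}{5\rho_k}
=\sum_k6c^4\,|\SP{p\otimes p'}{\Psi}|^2 .
\]
So every $\Psi$ of finite Coulomb energy is orthogonal to $p\wedge p'$. \qed

\end{document}
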